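\documentclass[aip,apl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Optimal initialization of an electron spin in a quantum dot coupled to an optical nano-cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit on how fast the spin of a quantum dot electron can be initialized in an optical nano-cavity. A closed-form lower bound on the error holds at all times and for every laser field. A sequence of short pulses sent through the cavity attains it in the limit of large magnetic field. The optimal rate equals the decay rate of the undriven trion at weak coupling, and jumps to the full cavity linewidth at strong coupling. At finite field the sequence is late by a fixed precession time, and the error added by spontaneous emission can be removed by repetition.
\end{abstract}
\maketitle

A cavity gives a quantum emitter a fast and well defined channel to the outside world. In a quantum network this channel carries qubits away as photons \cite{Kimble}. It can also carry away entropy, and cavities are therefore used to reset superconducting qubits \cite{Magnard,Zhou} and the spins of charged quantum dots (QDs) \cite{Carter,Hogg}. Every run of a protocol starts with such a reset, so its duration limits the repetition rate.

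Without a cavity, optical pumping of a QD spin in a transverse magnetic field takes a few nanoseconds \cite{Emary}. Several schemes shorten this time by cavity-enhanced emission \cite{Liu,Loo,Majumdar}. Loo et al. predicted $99\%$ fidelity after $140$ ps with one pulse, limited by decay back to the wrong spin state \cite{Loo}. Majumdar et al. treated a bimodal nano-cavity with a quantized field and found numerically that continuous pumping takes about $300$ ps \cite{Majumdar}. They also concluded that the spin cannot be rotated coherently by driving the cavity. Sheldon et al. optimized square and Gaussian pulses, and found that one cavity mode works better than two \cite{Sheldon}. In a recent microcavity experiment, a hole spin was initialized in $3$ ns with a fidelity of at least $96.7\%$ \cite{Hogg}. Each of these works considers a particular family of pulses. To our knowledge, the best performance over all pulses has not been determined.

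In this paper, we optimize over all laser fields in the QD-cavity system of Ref.~\cite{Majumdar}. We prove a lower bound on the initialization error that allows any pulse shape, polarization and strength, and any number of photons in the cavity. We then construct a pulse sequence that reaches the bound at high magnetic field, and we bound its excess error at any field. In this sequence both cavity modes and the free-space emission all lead to the desired spin state. Finally, we show that the required pulses, and coherent spin rotations, can be applied through the cavity alone.

Speed limits for reset are known in related settings. They cover a qubit coupled to a finite ancilla \cite{Basilewitsch}, a qubit with a tunable Markovian decay rate \cite{Huang}, and Markovian systems with unrestricted Hamiltonians \cite{Uzdin,Malvetti}. Photon extraction in finite time has been bounded for a system with one excitation \cite{Hughes}. Closest to our problem, Wang et al. bounded the reset error of a qubit coupled to a lossy resonator network \cite{Wang}. Their model includes counter-rotating terms, but their speed bounds drop to zero after a finite time. A bound that stays sharp has to account for both the finite coupling and the finite cavity loss, under a drive that can create many photons.

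We label the electron states $|{\uparrow}\rangle,|{\downarrow}\rangle$ and the trion states $|{\Uparrow}\rangle,|{\Downarrow}\rangle$ by their spin along the growth axis. Let $\sigma=|{\uparrow}\rangle\langle{\Uparrow}|+|{\downarrow}\rangle\langle{\Downarrow}|$. The operator $P_\uparrow$ projects on $|{\uparrow}\rangle$ and $|{\Uparrow}\rangle$, $P_\downarrow=1-P_\uparrow$, $Z=P_\uparrow-P_\downarrow$, and $X$ flips the spin of the electron or the trion. In the frame rotating at the zero-field QD frequency (with $\hbar=1$), the Hamiltonian is $\mathcal H=\mathcal H_Z+\mathcal H_c+\mathcal H_{int}+\mathcal H_d$, where
\begin{align}
\mathcal H_Z&=\tfrac12X(\Delta_e\sigma\sigma^\dag-\Delta_h\sigma^\dag\sigma),\nonumber\\
\mathcal H_c&=\delta_aa^\dag a+\delta_bb^\dag b,\nonumber\\
\mathcal H_{int}&=\sigma(g_aa^\dag+g_bZb^\dag)+h.c.,\label{eq:H}\\
\mathcal H_d&=\mathcal E_aa^\dag+\mathcal E_bb^\dag+\sigma^\dag(\Omega_\uparrow P_\uparrow+\Omega_\downarrow P_\downarrow)+h.c.\nonumber
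\end{align}
Here $\Delta_e,\Delta_h\ge0$ are the electron and hole Zeeman splittings, and $a$ and $b$ are the H and V polarized cavity modes. The drives $\mathcal E_{a,b}(t)$ and $\Omega_{\uparrow,\downarrow}(t)$ are arbitrary piecewise continuous functions. We do not consider measurement-based feedback.

Losses enter through the master equation
\begin{equation}
\dot\rho=-i[\mathcal H,\rho]+\sum_j\Big(L_j\rho L_j^\dag-\tfrac12\{L_j^\dag L_j,\rho\}\Big).
\end{equation}
The collapse operators are $\sqrt{2\kappa}\,a$, $\sqrt{2\kappa}\,b$, and QD operators $s_j$ with $\sum_js_j^\dag s_j=\Gamma\sigma^\dag\sigma$. We assume $\Gamma\le2\kappa$. Unless stated otherwise, the $s_j$ are $\sqrt\Gamma\sigma P_\uparrow$ and $\sqrt\Gamma\sigma P_\downarrow$, which is equivalent to the choice in Ref.~\cite{Sheldon}. Ref.~\cite{Majumdar} uses the secular form, with one operator for each of the four Zeeman lines.

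Initially the electron spin is fully mixed and the cavity is empty. The target $|\phi\rangle$ is a pure electron spin state with the cavity empty again, so that no photon can disturb the spin later. The error is $\epsilon(T)=1-\langle\phi|\rho(T)|\phi\rangle$. Its infimum over all drives and target spin directions is $\epsilon^*(T)$. The direction is a minor matter, because precession and short pulses can rotate a known spin.

Our results are expressed through the decay of an undriven, resonant trion with coupling $G=\sqrt{g_a^2+g_b^2}$. The trion amplitude $u$ and photon amplitude $v$ obey
\begin{equation}
\dot u=-\tfrac\Gamma2u-Gv,\qquad \dot v=Gu-\kappa v,\label{eq:uv}
\end{equation}
with $u(0)=1$ and $v(0)=0$. With $\kappa_\pm=\kappa\pm\Gamma/2$ and $\nu=\sqrt{G^2-\kappa_-^2/4}$, the solution is
\begin{align}
u&=e^{-\kappa_+t/2}\Big(\cos\nu t+\frac{\kappa_-}{2\nu}\sin\nu t\Big),\nonumber\\
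v&=\frac G\nu e^{-\kappa_+t/2}\sin\nu t.
\end{align}
At strong coupling ($2G>\kappa_-$), $u$ first vanishes at
\begin{equation}
t_0=\frac1\nu\Big(\frac\pi2+\arcsin\frac{\kappa_-}{2G}\Big),
\end{equation}
where $v^2=e^{-\kappa_+t_0}$. At weak coupling ($2G\le\kappa_-$), $u$ stays positive and we set $t_0=\infty$.

Our first result is that every drive satisfies
\begin{equation}
\epsilon(T)\ge\epsilon_0(T)\equiv
\begin{cases}
\frac12[u(T)^2+v(T)^2], & T\le t_0,\\[3pt]
\frac12e^{-\kappa_+t_0-2\kappa(T-t_0)}, & T\ge t_0.
\end{cases}\label{eq:lower}
\end{equation}
This holds for any magnetic field, any cavity detunings, and either form of the $s_j$. If photons are allowed to remain in the cavity, the error of the spin alone is still at least $u(T)^2/2$ for $T\le t_0$. The proof is given in Appendix~\ref{app:bound}. It shows that a fixed minimum of the population is still held in the QD at each time, and that only the remainder can escape at the cavity rate. States with many photons decay faster, but they do not speed up the initialization.

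Next, we construct a sequence that reaches this bound. Let $\delta_a=\delta_b=0$ and $\Delta_e\ne\Delta_h$. Short circularly polarized pulses rotate the transitions ${\uparrow}\leftrightarrow{\Uparrow}$ and ${\downarrow}\leftrightarrow{\Downarrow}$ independently. Rapid trains of such pulses can switch off either $\mathcal H_{int}$ or $\mathcal H_Z$ by dynamical decoupling \cite{Viola,Agarwal}. The sequence has three stages, detailed in Appendix~\ref{app:seq}.

In the first stage (alignment), $\mathcal H_{int}$ is off and a $\pi$ pulse turns $|{\downarrow}\rangle$ into $|{\Downarrow}\rangle$. Storing one spin state in the trion while the other is rotated is an idea of Shabaev et al. \cite{Shabaev}. The electron and the hole precess at different rates. With one more $\pi$ pulse at the right moment, the two halves of the initial mixture become an electron and a trion with the \emph{same} spin along the growth axis, after a time
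\begin{equation}
T_f=\frac{\pi}{|\Delta_e-\Delta_h|}.
\end{equation}
In the second stage (emission), $\mathcal H_Z$ is off and $\mathcal H_{int}$ is on. The trion now couples to both modes, and every decay leads to the target. The third stage (hold) is needed only at strong coupling. At time $t_0$ the excitation is entirely in the cavity, and we switch $\mathcal H_{int}$ off so that the photon leaves without being reabsorbed. Interrupted couplings of this kind are known from photon emission \cite{DiFidio} and circuit reset \cite{Zhou}.

For $T>T_f$ this gives our second result,
\begin{equation}
\epsilon_0(T)\le\epsilon^*(T)\le\epsilon_0(T-T_f)+\tfrac12\Gamma T_f.\label{eq:both}
\end{equation}
Since $T_f$ is inversely proportional to the magnetic field, $\epsilon_0(T)$ is the exact optimum in the high-field limit. This is true for all $T>0$, all couplings, and all $\Gamma\le2\kappa$. At long times $\epsilon_0$ decays at the rate
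\begin{equation}
R=\begin{cases}
\kappa_+-\sqrt{\kappa_-^2-4G^2}, & 2G\le\kappa_-,\\[3pt]
2\kappa, & 2G>\kappa_-.
\end{cases}\label{eq:rate}
\end{equation}
For $\Gamma=0$, Eq.~(\ref{eq:both}) shows that $R$ is the exact optimal rate at finite field as well.

The rate jumps from $\kappa_+$ to $2\kappa$ at the onset of strong coupling, where $t_0$ becomes finite. For $\Gamma\ll\kappa$ this is a factor of two. Deep in the weak coupling regime with $g_a=g_b=g$, we have $R\approx\Gamma+4g^2/\kappa$. The cavity term is twice the Purcell rate of one mode, which sets the speed of single-pulse initialization, and four times the rate of saturated continuous pumping \cite{Loo}. At high field the second mode is therefore an advantage, although it is a drawback for the pulses studied in Ref.~\cite{Sheldon}.

No cavity can remove the need for precession. Light conserves $Z$, and only $\mathcal H_Z$ changes it. With $\Delta=\max(\Delta_e,\Delta_h)$, we show in Appendix~\ref{app:zeeman} that every drive also satisfies
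\begin{equation}
\epsilon(T)\ge\tfrac12(1-\sin\Delta T),\qquad T\le\frac{\pi}{2\Delta}.\label{eq:zeeman}
\end{equation}
For $\Delta_e=2\Delta_h$, the delay $T_f$ is four times $\pi/2\Delta$.

The last term in Eq.~(\ref{eq:both}) comes from spontaneous emission during alignment. For $\Delta_h<\Delta_e$ it can be removed by repetition, using an alignment that leaves the target in the ground state. After $n$ cycles,
\begin{equation}
\epsilon\le\frac12\Big[p^{n-1}(p+\eta)+\frac{\eta'}{1-p}\Big],\label{eq:cycles}
\end{equation}
where the last term is absent for $n=1$. Here $p<1$ is the probability that a cycle returns the wrong spin state. The quantities $\eta$ and $\eta'$ are the probabilities that an excitation is left over from the last cycle and from an earlier cycle. Both can be made arbitrarily small by waiting, so there is no error floor.

\begin{table}[b]
\caption{Time in ps needed to reach an error of $10^{-2}$ or $10^{-3}$, for $g/2\pi=\kappa/2\pi=20$ GHz, $\Delta_e/2\pi=28$ GHz and $\Delta_h/2\pi=14$ GHz. ``Limit'' is the lower bound from Eq.~(\ref{eq:lower}), rounded down. ``Sequence'' is a time sufficient by Eqs.~(\ref{eq:cycles}) and (\ref{eq:p}) for instantaneous pulses, with $n$ in parentheses. The collapse operators have the secular form of Ref.~\cite{Majumdar}, whose decay rates correspond to the last two rows.}
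\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{$10^{-2}$} & \multicolumn{2}{c}{$10^{-3}$}\\
Modes & $\Gamma$ & Limit & Sequence & Limit & Sequence\\
\hline
1 & $1$ ns$^{-1}$ & 25 & 40 (1) & 34 & 69 (2)\\
2 & $1$ ns$^{-1}$ & 21 & 95 (2) & 30 & 99 (2)\\
1 & $2\pi\times4$ GHz & 23 & 103 (3) & 32 & 175 (5)\\
2 & $2\pi\times4$ GHz & 20 & 188 (4) & 29 & 282 (6)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates these formulas for the cavity and the $5$ T field of Ref.~\cite{Majumdar}. It includes a cavity with the H mode only, for which the V polarized light is applied directly to the QD. Alignment then takes only $\pi/(\Delta_e+\Delta_h)$, and at $5$ T this outweighs the smaller $G$. With the decay rates of Ref.~\cite{Majumdar}, $99\%$ fidelity is reached in $188$ ps with two modes and $103$ ps with one, compared with the $300$ ps quoted there. For a typical trion lifetime of $1$ ns, $40$ ps suffices. This is within a factor of $1.6$ of the limit for that cavity.

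Finally, we consider spin manipulation. Driving the cavity is exactly equivalent to driving the QD with a filtered field \cite{Mollow,Alsing}, and the filter can be inverted (Appendix~\ref{app:H}). For $g_a,g_b\ne0$, all of the above pulses can thus be sent through the cavity. A pulse of duration $\tau$ sent in this way rotates the spin about the growth axis by any angle, with an infidelity of at most
\begin{equation}
\Gamma\tau+\Big(G+\frac{\Delta+\Gamma}2\Big)^2\tau^2,\label{eq:gate}
\end{equation}
even for a resonant cavity (Appendix~\ref{app:gate}). The loss of coherence found in Ref.~\cite{Majumdar} is therefore a property of the pulses used there. This agrees with the cavity-driven rotations observed since \cite{Hogg}.

In summary, we have bounded the error of cavity-assisted spin initialization over all laser fields, and shown that the bound is the exact optimum at high magnetic field. The proof also applies to a two-level qubit with Jaynes--Cummings coupling to a lossy resonator. There no alignment is needed, and free decay, followed by a hold at strong coupling, is exactly optimal. For the QD at finite field, the optimum lies between our bounds and its exact value remains open. The sequence needs pulses that are short compared with $1/G$ and $1/\Delta$, which means sub-picosecond pulses for Table~\ref{tab}. Phonons, hole mixing and higher QD levels lie outside the model and will limit such pulses in practice.

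\appendix

\section{Hamiltonian}\label{app:H}
Let $|\pm\rangle$ be the eigenstates of $X$. The levels $|1\rangle,|2\rangle$ of Ref.~\cite{Majumdar} are the electron states $|-\rangle,|+\rangle$, and $|3\rangle,|4\rangle$ are the trion states $|+\rangle,|-\rangle$. Then $\sigma=|1\rangle\langle4|+|2\rangle\langle3|$ and $\sigma Z=|2\rangle\langle4|+|1\rangle\langle3|$. Equation~(\ref{eq:H}) is the Hamiltonian of that work, with a factor $i$ absorbed in $b$ and with general drives.

Define the field of the empty cavity by
\begin{equation}
\dot\alpha=-(\kappa+i\delta_a)\alpha-i\mathcal E_a,\qquad\alpha(0)=0,
\end{equation}
and define $\beta$ in the same way for mode $b$. Substitute $a\to a+\alpha$ and $b\to b+\beta$ in the master equation. The terms linear in the mode operators that arise from $\mathcal H_c$, from the cavity loss and from the moving frame cancel the cavity drive. The only other change is
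\begin{equation}
\Omega_{\uparrow,\downarrow}\to\Omega_{\uparrow,\downarrow}+g_a\alpha\pm g_b\beta.
\end{equation}
Conversely, any smooth pulses $\Omega_{\uparrow,\downarrow}(t)$ of finite duration are produced by
\begin{equation}
\mathcal E_a=i[\dot\alpha+(\kappa+i\delta_a)\alpha],\qquad\alpha=\frac{\Omega_\uparrow+\Omega_\downarrow}{2g_a},
\end{equation}
together with the analogous $\mathcal E_b$ for $\beta=(\Omega_\uparrow-\Omega_\downarrow)/2g_b$. The two frames coincide before and after each such pulse. We use the displaced frame from now on, so that $\mathcal H_d$ acts only on the QD.

\section{Lower bound on the error}\label{app:bound}
Let $\lambda(t)$ be the largest eigenvalue of $\rho(t)$, and let $w=1-\lambda$. The displacement does not change $w$, and $\epsilon\ge w$ for every pure target. It is therefore enough to prove $w\ge\epsilon_0$. The coupling is linear in the modes and the QD operators are bounded, so all moments of $N=a^\dag a+b^\dag b$ stay finite. This justifies the use of unbounded operators below.

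We first bound the population that is still held in the QD. Let $K(t)$ be the propagator without quantum jumps,
\begin{equation}
\dot K=\big(-i\mathcal H-\kappa N-\tfrac\Gamma2\sigma^\dag\sigma\big)K,\qquad K(0)=1.
\end{equation}
Trajectories with jumps contribute a positive operator, so $\rho(t)\ge K\rho(0)K^\dag$. Let $P_0$ project on the cavity vacuum $|00\rangle$. For a unit vector $\xi$ in the two-dimensional support of $\rho(0)$, set
\begin{equation}
x=\|P_0K\xi\|,\qquad y=\|(1-P_0)K\xi\|.
\end{equation}
Every term of $\mathcal H$ except $\mathcal H_{int}$ commutes with $P_0$, and $\|(1-P_0)\mathcal H_{int}P_0\|=G$. Also $N\ge1$ on the range of $1-P_0$. Hence, for almost all $t$,
\begin{equation}
\dot x\ge-\tfrac\Gamma2x-Gy,\qquad\dot y\le Gx-\kappa y.
\end{equation}
As long as $x>0$, the ratio $r=y/x$ obeys
\begin{equation}
\dot r\le G-\kappa_-r+Gr^2,\qquad r(0)=0.
\end{equation}
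By Eq.~(\ref{eq:uv}), $v/u$ obeys this relation with equality. The comparison theorem for scalar differential equations gives $r\le v/u$ for $t<t_0$. Then
\begin{equation}
\frac{\dot x}x\ge-\frac\Gamma2-G\frac vu=\frac{\dot u}u,
\end{equation}
so $x\ge u$. In particular, $x$ cannot vanish before $t_0$.

Now fix $t$, take any unit vector $\chi$ of the QD, and define the projector
\begin{equation}
E_\chi=(1-|\chi\rangle\langle\chi|)\otimes P_0.
\end{equation}
Because $\xi$ ranges over two dimensions, we can choose it so that $\langle\chi,00|K|\xi\rangle=0$. For this choice $\|E_\chi K\xi\|=x$. Since $\rho(0)\ge\frac12|\xi\rangle\langle\xi|$, we obtain
\begin{equation}
\mathrm{Tr}(E_\chi\rho)\ge\tfrac12\bar u^2\quad\text{for every }\chi,\label{eq:held}
\end{equation}
where $\bar u=u$ for $t\le t_0$ and $\bar u=0$ afterwards. As $E_\chi\le1-|\chi\rangle\langle\chi|$, this already proves the bound on the spin alone.

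We next bound the growth of $\lambda$ at times when $\lambda>1/2$. The eigenvalue is then simple, and piecewise differentiable in time. Write $\rho=\lambda|\psi\rangle\langle\psi|+\rho_\perp$, with $\rho_\perp\psi=0$ and $\mathrm{Tr}\rho_\perp=w$. Define $\ell_j=\langle\psi|L_j|\psi\rangle$ and
\begin{equation}
f_j=(L_j-\ell_j)^\dag\psi,\qquad V=\sum_j\|(L_j-\ell_j)\psi\|^2.
\end{equation}
The Hamiltonian drops out of $\dot\lambda=\langle\psi|\dot\rho|\psi\rangle$, which leaves
\begin{equation}
\dot\lambda=\sum_j\langle f_j|\rho_\perp|f_j\rangle-\lambda V.\label{eq:lamdot}
\end{equation}
Choose $\chi$ so that $P_0\psi$ is a multiple of $|\chi,00\rangle$, and put $E=E_\chi$. Then $E\psi=0$. Also $Ea^\dag=Eb^\dag=0$, so $Ef_j=0$ for the two cavity collapse operators. We claim that
\begin{equation}
\sum_j|f_j\rangle\langle f_j|\le D\equiv(2\kappa+V)(1-E)+(\Gamma+V)E.\label{eq:op}
\end{equation}

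To prove this, take complex coefficients $c=(c',c'')$, where $c'$ refers to the cavity operators and $c''$ to the $s_j$. Put $f=\sum_jc_jf_j=(L-\ell)^\dag\psi$, with $L=\sum_jc_j^*L_j$ and $\ell=\langle\psi|L|\psi\rangle$. Then
\begin{equation}
\|f\|^2=\|(L-\ell)\psi\|^2+\langle\psi|[L,L^\dag]|\psi\rangle.
\end{equation}
The first term is at most $V|c|^2$ by the Cauchy--Schwarz inequality. The commutator equals $2\kappa|c'|^2+[S,S^\dag]$, where $S$ is the QD part of $L$. Moreover $[S,S^\dag]\le\|S\|^2\le\Gamma|c''|^2$, again by Cauchy--Schwarz. Therefore
\begin{equation}
\|f\|^2\le(2\kappa+V)|c'|^2+(\Gamma+V)|c''|^2.\label{eq:norm}
\end{equation}
The vector $Ef$ does not depend on $c'$. Setting $c'=0$ in Eq.~(\ref{eq:norm}) thus gives $\|Ef\|^2\le(\Gamma+V)|c''|^2$. Using $\Gamma\le2\kappa$, we find
\begin{equation}
\langle f|D^{-1}|f\rangle=\frac{\|f\|^2+\frac{2\kappa-\Gamma}{\Gamma+V}\|Ef\|^2}{2\kappa+V}\le|c|^2.
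\end{equation}
The map $c\mapsto D^{-1/2}f$ is therefore a contraction, and so is its adjoint. The latter statement is Eq.~(\ref{eq:op}). If $\Gamma+V=0$, we replace $V$ by a positive number and let it tend to zero.

We insert Eq.~(\ref{eq:op}) into Eq.~(\ref{eq:lamdot}) and use $\mathrm{Tr}(E\rho_\perp)=\mathrm{Tr}(E\rho)$:
\begin{equation}
\dot\lambda\le2\kappa w-(2\kappa-\Gamma)\mathrm{Tr}(E\rho)-(\lambda-w)V.
\end{equation}
Since $\lambda>w$, Eq.~(\ref{eq:held}) gives
\begin{equation}
\dot w\ge-2\kappa w+\tfrac12(2\kappa-\Gamma)\bar u^2.\label{eq:wdot}
\end{equation}
By Eq.~(\ref{eq:uv}), $\epsilon_0$ satisfies this relation with equality, and $\epsilon_0(0)=w(0)=1/2$.

Suppose that $w(T)<\epsilon_0(T)$, and let $t'<T$ be the last time at which $w=\epsilon_0$. On $(t',T]$ we have $w<\epsilon_0\le1/2$, so Eq.~(\ref{eq:wdot}) applies. It shows that $e^{2\kappa t}(w-\epsilon_0)$ cannot decrease from its value zero at $t'$. This contradiction proves Eq.~(\ref{eq:lower}). The proof allows an arbitrary time-dependent Hamiltonian on the QD, and it applies unchanged to a fully mixed two-level emitter.

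\section{Pulse sequence}\label{app:seq}
A pulse of vanishing duration can apply any pair of SU(2) rotations to $({\uparrow},{\Uparrow})$ and $({\downarrow},{\Downarrow})$. Two such operations serve as switches. Conjugation by $i(1-2\sigma^\dag\sigma)$ reverses $\mathcal H_{int}$. Conjugation by $Z$, which is a $2\pi$ pulse on $({\downarrow},{\Downarrow})$, reverses $\mathcal H_Z$. Each leaves the rest of the undriven master equation unchanged, for either form of the $s_j$.

Both switches conserve the excitation number $N+\sigma^\dag\sigma$, and the undriven evolution never increases it. The state therefore stays in a finite-dimensional subspace. By the Trotter formula, $2m$ equally spaced kicks remove the corresponding term from a given stage, with an error $O(1/m)$.

Replacing an instantaneous pulse by a smooth one of duration $\tau$ changes the state by $O(\tau)$ in trace norm. This follows from Duhamel's formula: the true evolution is contractive, and the neglected part of the generator is bounded on ideal states of bounded photon number. Taking $\tau\to0$ and then $m\to\infty$, admissible drives approach the ideal sequences below arbitrarily closely. This suffices for bounds on the infimum $\epsilon^*$.

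For the alignment, switch off $\mathcal H_{int}$ and apply a $\pi$ pulse to $({\downarrow},{\Downarrow})$. Wait for a time $t_1$, apply the H polarized $\pi$ pulse $-i(\sigma+\sigma^\dag)$, and wait for a time $t_2$. If no spontaneous decay occurs, the state that began as $|{\uparrow}\rangle$ ends as a trion, and the state that began as $|{\downarrow}\rangle$ ends as an electron. Their spins have turned about the magnetic field by
\begin{equation}
\theta_\uparrow=\Delta_et_1-\Delta_ht_2,\qquad\theta_\downarrow=-\Delta_ht_1+\Delta_et_2.
\end{equation}
We choose
\begin{equation}
t_1=\frac{\pi\max(\Delta_e,\Delta_h)}{|\Delta_e^2-\Delta_h^2|},\quad t_2=\frac{\pi\min(\Delta_e,\Delta_h)}{|\Delta_e^2-\Delta_h^2|},
\end{equation}
so that $t_1+t_2=T_f$. For $\Delta_e>\Delta_h$ the angles are $(\pi,0)$, and the final states are $|{\Downarrow}\rangle$ and $|{\downarrow}\rangle$. For $\Delta_h>\Delta_e$ they are $(0,-\pi)$, and the final states are $|{\Uparrow}\rangle$ and $|{\uparrow}\rangle$. The probability of a spontaneous decay is
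\begin{equation}
\tfrac12(1-e^{-\Gamma t_1})+\tfrac12(1-e^{-\Gamma t_2})\le\tfrac12\Gamma T_f,
\end{equation}
and we count every such event as an error.

For the emission, switch off $\mathcal H_Z$. The electron in the empty cavity is the target and is stationary. The trion couples with strength $G$ to the single mode $(g_aa\pm g_bb)/G$, with the sign given by its spin. Its amplitudes are $u$ and $-iv$, and every quantum jump leads to the target. In the hold stage, the remaining photon decays at the rate $2\kappa$ and the spin precesses together with the target. The trion had weight at most $1/2$, so it contributes at most $\epsilon_0(T-T_f)$ to the error. This proves Eq.~(\ref{eq:both}).

To repeat the sequence, we need an alignment that does not excite the target. Let $\Delta_h<\Delta_e$, let the target start along the growth axis, and excite the opposite spin state. Then wait for $l$ half periods $\pi/\Delta_e$ with $\mathcal H_{int}$ off. In each of them the target moves to the opposite pole. Relative to the target, the trion spin turns by $\varphi=\pi(1-\Delta_h/\Delta_e)$ about the field. Between half periods, a diagonal pulse can turn the trion spin about the growth axis by any angle, and it gives the target only a phase.

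Let $\theta$ be the angle between the trion spin and the direction opposite to the target. By the spherical triangle inequalities, one half period can take $\theta$ to any value between $|\theta-\varphi|$ and $\min(\theta+\varphi,2\pi-\theta-\varphi)$. For $l=\max(3,\lceil\pi/\varphi\rceil)$, this permits the steps
\begin{equation}
0,\ \varphi,\ \ldots,\ (l-2)\varphi,\ \pi-\varphi,\ \pi,
\end{equation}
which align the spins in a time $T_a=l\pi/\Delta_e$. For $\Delta_e=2\Delta_h$, $l=2$ suffices and no intermediate pulse is needed. Emission and hold follow as before, with $\mathcal H_Z$ kept off so that the target stays at a pole. Only spontaneous decay can return the wrong spin state, and at least a fraction $e^{-\Gamma T_a}$ avoids it during alignment. Hence $p<1$.

If $g_b=0$, emission into the cavity preserves every spin direction. It is then enough to wait for $T_a=\pi/(\Delta_e+\Delta_h)$ after the first pulse, when the electron and trion spins coincide. After the emission stage, a hold of length $\pi/\Delta_e-T_a$ with $\mathcal H_Z$ on brings the target to a pole for the next cycle.

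Let $e_n$ be the error after $n$ cycles when the input is the wrong spin state. The target input has zero error, so it lies in the kernel of the positive operator that gives the error. The error of any electron spin input in the empty cavity is therefore $e_n$ times its weight in the wrong state. Counting leftover excitations as errors, we have
\begin{equation}
e_1\le p+\eta,\qquad e_n\le p\,e_{n-1}+\eta'.
\end{equation}
With $\epsilon=e_n/2$, this gives Eq.~(\ref{eq:cycles}). If emission and hold together last a time $t$, we may take $\eta=\eta'=2\epsilon_0(t)$. At strong coupling the leftover is a photon together with the target spin. It keeps decaying to the target during the next alignment, so $\eta'$ need only count what remains when the next emission stage begins.

For Table~\ref{tab}, the time between emission stages is $T_g=T_a=2\pi/\Delta_e$ with two modes and $T_g=\pi/\Delta_e$ with one. With a final hold $t_h$, the total time is $T_a+nt_0+(n-1)T_g+t_h$. In the secular model a spontaneous decay leaves the spin fully mixed, so half of these decays give the target. With $q=e^{-\Gamma T_a}$ and $I=\int_0^{t_0}u^2dt$,
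\begin{align}
p&=\tfrac12[1-q(1-\Gamma I)],\nonumber\\
\eta&=qe^{-\kappa_+t_0-2\kappa t_h},\qquad\eta'=qe^{-\kappa_+t_0-2\kappa T_g},\label{eq:p}\\
I&=\frac{1-e^{-\kappa_+t_0}+\kappa\kappa_+/G^2}{2\kappa_++\Gamma\kappa\kappa_+/G^2}.\nonumber
\end{align}
The last line follows by integrating the equations for $u^2$, $uv$ and $v^2$ from $0$ to $t_0$. The four rows of the table have $t_0\approx19.2$, $11.6$, $18.2$ and $11.2$ ps, and $p\approx0.0097$, $0.020$, $0.19$ and $0.32$.

\section{Effect of the magnetic field on the speed}\label{app:zeeman}
The argument is of Mandelstam--Tamm type \cite{MT}. With $s_j=\sqrt\Gamma\sigma P_{\uparrow,\downarrow}$, all collapse operators commute with $Z$, as does every term of $\mathcal H$ except $\mathcal H_Z$. Since $\|P_\uparrow\mathcal H_ZP_\downarrow\|=\Delta/2$, the population $z=\mathrm{Tr}(P_\downarrow\rho)$ obeys $|\dot z|\le\Delta\sqrt{z(1-z)}$.

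Let $\sin^2\vartheta_1$ be the probability that the input $|{\uparrow}\rangle$ has changed its value of $Z$ by time $T$. Define $\vartheta_2$ likewise for $|{\downarrow}\rangle$. Integration gives $0\le\vartheta_{1,2}\le\Delta T/2$. Let the target have amplitudes of modulus $\cos\theta$ and $\sin\theta$ in the two eigenspaces of $Z$. By the triangle inequality, the fidelities of the two inputs are at most $\cos^2(\theta-\vartheta_1)$ and $\sin^2(\theta+\vartheta_2)$. Their mean is
\begin{equation}
\tfrac12+\tfrac12\sin(2\theta+\vartheta_2-\vartheta_1)\sin(\vartheta_1+\vartheta_2).
\end{equation}
For $\Delta T\le\pi/2$ this is at most $\frac12(1+\sin\Delta T)$, which proves Eq.~(\ref{eq:zeeman}).

\section{Coherence of cavity-driven rotations}\label{app:gate}
Two $\pi$ pulses on $({\downarrow},{\Downarrow})$ with a chosen relative phase multiply $|{\downarrow}\rangle$ by any phase factor. This rotates the spin about the growth axis, as in Ref.~\cite{Economou}. Let $\xi$ be the input, with the cavity empty, and let $\phi(t)$ be its evolution under $\mathcal H_d$ alone. In the displaced frame $\phi(t)$ contains no photons. The rest of the no-jump generator, and its adjoint, therefore map $\phi(t)$ to vectors of norm at most $M=G+(\Delta+\Gamma)/2$.

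Put $A=|\langle\phi|K|\xi\rangle|$, and let $B$ be the norm of the part of $K\xi$ orthogonal to $\phi$. The no-jump evolution is dissipative, so $\dot B\le MA\le M$ and $\dot A\ge-MB-\Gamma/2$. Hence
\begin{equation}
A(\tau)\ge1-\tfrac12\Gamma\tau-\tfrac12M^2\tau^2.
\end{equation}
The infidelity is at most $1-A^2\le2(1-A)$, which gives Eq.~(\ref{eq:gate}).

\begin{thebibliography}{99}
\bibitem{Kimble} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{Magnard} P. Magnard et al., Phys. Rev. Lett. \textbf{121}, 060502 (2018).
\bibitem{Zhou} Y. Zhou et al., Nat. Commun. \textbf{12}, 5924 (2021).
\bibitem{Carter} S. G. Carter et al., Nat. Photon. \textbf{7}, 329 (2013).
\bibitem{Hogg} M. R. Hogg et al., \emph{Fast optical control of a coherent hole spin in a microcavity}, arXiv:2407.18876.
\bibitem{Emary} C. Emary, X. Xu, D. G. Steel, S. Saikin, and L. J. Sham, Phys. Rev. Lett. \textbf{98}, 047401 (2007).
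\bibitem{Liu} R.-B. Liu, W. Yao, and L. J. Sham, Adv. Phys. \textbf{59}, 703 (2010).
\bibitem{Loo} V. Loo, L. Lanco, O. Krebs, P. Senellart, and P. Voisin, Phys. Rev. B \textbf{83}, 033301 (2011).
\bibitem{Majumdar} A. Majumdar, P. Kaer, M. Bajcsy, E. D. Kim, K. G. Lagoudakis, A. Rundquist, and J. Vu\v{c}kovi\'{c}, Phys. Rev. Lett. \textbf{111}, 027402 (2013); arXiv:1211.5571.
\bibitem{Sheldon} S. J. Sheldon, A. J. Brash, M. S. Skolnick, A. M. Fox, and J. Iles-Smith, \emph{Optical spin initialisation and readout with a cavity-coupled quantum dot in an in-plane magnetic field}, arXiv:2206.11008.
\bibitem{Basilewitsch} D. Basilewitsch, J. Fischer, D. M. Reich, D. Sugny, and C. P. Koch, \emph{Fundamental bounds on qubit reset}, arXiv:2001.09107.
\bibitem{Huang} H.-B. Huang and H. Dong, \emph{Time-optimal qubit reset via environmental spectral structure}, arXiv:2604.21230.
\bibitem{Uzdin} R. Uzdin and R. Kosloff, \emph{Speed limits in Liouville space for open quantum systems}, arXiv:1607.00941.
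\bibitem{Malvetti} E. Malvetti, \emph{Provably time-optimal cooling of Markovian quantum systems}, arXiv:2403.05285.
\bibitem{Hughes} W. J. Hughes, J. F. Goodwin, and P. Horak, \emph{Optimising finite-time photon extraction from emitter-cavity systems}, arXiv:2403.10355.
\bibitem{Wang} H. Wang, H. He, Y. Fei, W. Wang, and F. Liu, \emph{Universal qubit reset through structured readout environments}, arXiv:2612.31913.
\bibitem{Viola} L. Viola and S. Lloyd, Phys. Rev. A \textbf{58}, 2733 (1998).
\bibitem{Agarwal} G. S. Agarwal, M. O. Scully, and H. Walther, Phys. Rev. Lett. \textbf{86}, 4271 (2001).
\bibitem{Shabaev} A. Shabaev, Al. L. Efros, D. Gammon, and I. A. Merkulov, Phys. Rev. B \textbf{68}, 201305 (2003).
\bibitem{DiFidio} C. Di Fidio, W. Vogel, M. Khanbekyan, and D.-G. Welsch, \emph{Photon emission by an atom in a lossy cavity}, arXiv:0712.1774.
\bibitem{Mollow} B. R. Mollow, Phys. Rev. A \textbf{12}, 1919 (1975).
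\bibitem{Alsing} P. Alsing, D.-S. Guo, and H. J. Carmichael, Phys. Rev. A \textbf{45}, 5135 (1992).
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\bibitem{Economou} S. E. Economou, L. J. Sham, Y. Wu, and D. G. Steel, Phys. Rev. B \textbf{74}, 205415 (2006).
\end{thebibliography}
\end{document}
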